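\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\mathcal{#1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{\Large Asymptotics of large solutions to the Schr\"odinger equation
with a dissipative long-range power nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
We study the Schr\"odinger equation on $\R^d$ with the nonlinearity
$\lambda|u|^{2\theta/d}u$, $\im\lambda<0$, for arbitrarily large data with
$(1+|x|)\varphi\in L^2$. At the critical power $\theta=1$ we prove an asymptotic
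formula in $L^2$, with a polynomially small error, for every $d\ge1$ and every such
$\lambda$, attractive ones included. For general large data such a formula was known
when $d=1$ under the strong dissipative condition, by N.~Kita and A.~Shimomura
[J. Math. Soc. Japan {\bf 61} (2009), 39--64]. Under their condition we also obtain
the formula for all subcritical powers $\theta>d/(d+1)$, and we show that this
threshold is optimal.

\section{Introduction}
\subsection{Backgrounds}
This paper concerns the large time behavior of the solution to
\begin{align}
\left\{\begin{array}{cl}
 i\pa_t u+\frac12\Delta u=\lambda|u|^{\alpha}u, & t>0,\ x\in\R^d,\\
 u(0,x)=\varphi(x), & x\in\R^d,
\end{array}\right.
\label{nls}
\end{align}
where $\lambda=a-ib$ with $a\in\R$ and $b>0$. For $d=1$ and $\alpha=2$ it describes
a pulse in an optical fiber with nonlinear absorption. The nonlinearity is called
repulsive if $a>0$ and attractive if $a<0$. The mass decreases according to
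\begin{align}
 \|u(t)\|_{L^2}^2+2b\int_0^t\|u(\tau)\|_{L^{\alpha+2}}^{\alpha+2}\,d\tau
 =\|\varphi\|_{L^2}^2 .
\label{mass}
\end{align}
We use the parameters
\[
 \theta=\frac{d\alpha}{2},\qquad \beta=\frac{1-\theta}{\alpha},\qquad
 \kappa=\frac{b+ia}{\alpha b},\qquad
 T(t)=1+\alpha b\int_1^t\frac{d\tau}{\tau^\theta}.
\]
We also write $\op U(t)=\exp(\frac{it}{2}\Delta)$, $\op F$ for the unitary Fourier
transform, and $H^{0,1}$ for the space with norm $\|(1+|x|^2)^{1/2}\varphi\|_{L^2}$.

In the long-range case $\theta\le1$, the profile $A(t)=\op F\op U(t)^{-1}u(t)$ is
expected to follow the ordinary differential equation
\begin{align}
 i\pa_tA=\lambda t^{-\theta}|A|^\alpha A .
\label{ode}
\end{align}
Its nonzero solutions are $\Theta\,(T(t)+\psi)^{-\kappa}$ with $|\Theta|=1$ and
$\psi\in\R$. They decay like $(\log t)^{-d/2}$ if $\theta=1$ and like $t^{-\beta}$
if $\theta<1$.

For small data this picture was confirmed by Shimomura \cite{Shim} when $\theta=1$
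and $d\le3$, and by Kita and Shimomura \cite{KS1} for $\theta$ slightly below $1$.
Results for large data have mostly relied on the {\em strong dissipative condition}
\begin{align}
 \alpha|a|\le 2b\sqrt{1+\alpha},
\label{sd}
\end{align}
under which $\|x\op U(t)^{-1}u(t)\|_{L^2}$ is nonincreasing. The basic one is the
following.

\begin{prp}[Kita--Shimomura \cite{KS2}]\label{prp_prev}
Let $d=1$ and $\varphi\in H^1\cap H^{0,1}$, and assume \eqref{sd}. If $\theta\le1$
is close enough to $1$, then $\|u(t)\|_{L^\infty}\le Ct^{-1/2}T(t)^{-1/\alpha}$ for
$t\ge1$, and $A(t)$ is asymptotic to a solution of \eqref{ode}.
\end{prp}

The range of powers was later enlarged, still for $d=1$ and strong dissipation
\cite{JJL}, \cite{LZ}. The decay estimate is known for $\alpha>4/3$, and the
asymptotic formula for $\alpha>(7+\sqrt{145})/12\approx1.587$. Cazenave, Han and
Naumkin \cite{CN}, \cite{CHN} allow every $d$ and $\lambda$, and
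$2/(d+2)<\alpha\le2/d$, but their data are smooth, vanish nowhere, and carry a large
quadratic phase. For general large data, upper bounds on $\|u(t)\|_{L^2}$ are given
in \cite{HLN}, \cite{GKS}, and recently by Kita, Miyazaki and Sato \cite{KMS} in the
attractive case without \eqref{sd}. Lower bounds are studied in \cite{KSa}. These
estimates do not identify the shape of the solution. As far as we know, the following
question has remained open both for $d\ge2$ and, even for the cubic equation on the
line, without \eqref{sd}: {\em does every large solution follow \eqref{ode}?}

We go beyond Proposition~\ref{prp_prev} and its successors in three ways:
\begin{itemize}
\item we remove \eqref{sd} at and near the critical power,
\item we treat all space dimensions,
\item under \eqref{sd}, we reach the optimal range $\alpha>2/(d+1)$.
\end{itemize}

\subsection{Main result}
For $t>0$ we define $v$ by
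\begin{align}
 u(t,x)=(it)^{-d/2}e^{i|x|^2/2t}\,v(t,x/t).
\label{def_v}
\end{align}
For $|\Theta|=1$, $\psi\in(-\infty,+\infty]$ and $T\ge1$ we put
\[
 Z(T;\Theta,\psi)=\Theta\,\bigl(\max\{T+\psi,\,T/2\}\bigr)^{-\kappa},
\]
with $Z=0$ if $\psi=+\infty$. Thus $Z(T(t);\Theta,\psi)$ solves \eqref{ode} as soon
as $T(t)\ge-2\psi$.

\begin{thm}\label{thm_main}
Let $d\ge1$ and $\im\lambda<0$. There is $\theta_0=\theta_0(d,\lambda)<1$ with the
following property. Assume $d/(d+1)<\theta\le1$ and one of the conditions
\begin{itemize}
\item[{\rm(a)}] $\theta\ge\theta_0$ (for instance $\theta=1$),
\item[{\rm(b)}] \eqref{sd} holds,
\item[{\rm(c)}] $a\ge0$ and $(1-\theta)|\lambda|<(2-\theta)b$.
\end{itemize}
Then there is $\delta>0$ such that for every $\varphi\in H^{0,1}$ one can find
measurable functions $\Theta:\R^d\to\{|z|=1\}$ and $\psi:\R^d\to(-\infty,+\infty]$
with
\begin{align}
 \bigl\|v(t)-Z(T(t);\Theta,\psi)\bigr\|_{L^2}
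 \le C\|\varphi\|_{H^{0,1}}\,t^{-\beta-\delta},\qquad t\ge1 .
\label{goal}
\end{align}
Here $C$ depends only on $d,\lambda,\theta$ and an upper bound for
$\|\varphi\|_{H^{0,1}}$. The same estimate holds with $A(t)$ in place of $v(t)$.
If $d=1$, $\alpha>4/3$ and \eqref{sd} holds, then \eqref{goal} is also true in
$L^\infty$.
\end{thm}

The map $v\mapsto u$ in \eqref{def_v} is unitary, so \eqref{goal} is an asymptotic
formula for $u$ in $L^2$. It implies that the limiting amplitude takes only two
values, whatever the data.

\begin{cor}\label{cor_main}
In Theorem~\ref{thm_main}, let $\Omega=\{y\,|\,\psi(y)<\infty\}$. As $t\to\infty$,
\begin{gather*}
 t^{d/2}T(t)^{1/\alpha}|u(t,ty)|\to{\bf 1}_\Omega(y)
 \quad\mbox{in }L^2_{\rm loc}(\R^d_y),\\
 T(t)^{1/\alpha}\|u(t)\|_{L^2}\to|\Omega|^{1/2}\in[0,\infty].
\end{gather*}
If $|\Omega|=0$, then $\|u(t)\|_{L^2}=O(t^{-\beta-\delta})$. The data with
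$|\Omega|>0$ form an open dense subset of $H^{0,1}$. For each $\varphi\ne0$, this set
contains $\eps\varphi$ for all small $\eps>0$.
\end{cor}

The condition $\theta>d/(d+1)$ is equivalent to $\beta<1/2$. The next result shows
that it cannot be relaxed.

\begin{thm}\label{thm_sharp}
Let $d\ge1$, $\im\lambda<0$ and $0<\theta\le1$. For $\varphi$ in a dense $G_\delta$
subset of $H^{0,1}$, there is no function $Z(t,y)$ such that $|Z|$ is nonincreasing
in $t$ and $\|v(t)-Z(t)\|_{L^2}=O(t^{-\sigma})$ for some $\sigma>1/2$. In particular,
\eqref{goal} fails for these data if $\theta\le d/(d+1)$.
\end{thm}

\begin{rmk}
Three questions are not settled here. We do not know whether $|\Omega|>0$ for all
nonzero data, or what happens for $\theta>d/(d+1)$ when {\rm(a)}--{\rm(c)} all fail.
Nor do we claim an $L^\infty$ version of \eqref{goal} in general. Formally, a weakly
damped soliton of the attractive cubic equation on $\R$ has height of order
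$t^{-1/2}$ with no logarithmic gain, so such a version may well be false.
\end{rmk}

Our starting point is the method that Sagawa, Sunagawa and Yasuda \cite{SSY} used for
the lifespan of small solutions when $\im\lambda>0$, and which has its roots in
\cite{HN}. No approximate solution is prescribed in advance. One regards the profile
itself as a solution of \eqref{ode} with a remainder, and controls it by a lemma on
the perturbed ODE. In \cite{SSY} the remainder is estimated in $L^\infty$, which
requires small data and $d\le3$. We measure it in $L^2$. Then one derivative of $v$
suffices in every dimension, and any bound
$\|\nabla v(t)\|_{L^2}=O(t^{1/2-\beta-\delta_0})$ with $\delta_0>0$ is enough. In
exchange, the ODE lemma has to work without any smallness of the remainder.

The main new step is to prove this bound without \eqref{sd}. We truncate the potential
part of the pseudoconformal energy of \cite{TY} at small amplitudes. In the attractive
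case the damping can increase this energy, and we compensate with a sum of local
masses over many scales. The sum dissipates concentrated mass in proportion to the
number of scales, while its flux obeys a bound independent of that number. Correcting
the energy of a damped equation by functionals of the density is an idea found in
\cite{AS} (see also \cite{KMS}). Our sum is similar in form to the energies of
nonlinear potential theory \cite{HW}.

Section~\ref{sec_basic} collects basic lemmas. The bound for $\nabla v$ is proved in
Section~\ref{sec_energy} and the ODE lemma in Section~\ref{sec_ode}.
Section~\ref{sec_proof} contains the proofs of Theorem~\ref{thm_main} and
Corollary~\ref{cor_main}. In Section~\ref{sec_other} we prove
Theorem~\ref{thm_sharp}, together with a qualitative result for all $0<\theta<2$ and
all $L^2$ data. Below, $\|\cdot\|$ is the norm of $L^2(\R^d)$. The value of $C$ may
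change at each occurrence, and $x\asymp y$ means $C^{-1}y\le x\le Cy$.

\section{Basic lemmas}\label{sec_basic}
Let $G(z)=|z|^\alpha z$, $\op M(t)=e^{i|x|^2/2t}$ and
$\op J=x+it\nabla=\op U(t)x\op U(t)^{-1}$.

\begin{lem}\label{lem_cauchy}
Let $0<\theta<2$ and $p=4(\alpha+2)/(d\alpha)$. For $\varphi\in L^2$, \eqref{nls} has
a unique solution $u=u[\varphi]$ in
$C([0,\infty);L^2)\cap L^p_{\rm loc}([0,\infty);L^{\alpha+2})$, and \eqref{mass}
holds. For fixed $t$, $u[\varphi](t)\in L^2$ depends continuously on $\varphi\in L^2$,
and $\eps^{-1}u[\eps\varphi](t)\to\op U(t)\varphi$ in $L^2$ as $\eps\to0$. If
$\varphi\in H^{0,1}$, then $\op Ju$ lies in the same space as $u$, and
$\sup_{\tau\le t}\|\op Ju(\tau)\|\le C\|x\varphi\|$, where $C$ depends on $t$ and an
upper bound for $\|\varphi\|$.
\end{lem}

This is the standard $L^2$ theory; see \cite{Ts}, \cite{Ca}, and \cite{Oz} for
identities such as \eqref{mass}. The contraction argument does not need $\lambda$ to
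be real. It applies to $\op Ju$ because
$|\op JG(u)|\le(1+\alpha)|u|^\alpha|\op Ju|$, and \eqref{mass} makes it global.

Except in Theorem~\ref{thm_L2}, we assume from now on that $0<\theta\le1$ and
$\varphi\in H^{0,1}$. Then $\alpha\le2$ and $H^1\subset L^{2+2\alpha}$. We have
$v=\op F\op M(t)\op U(t)^{-1}u$ and $\|\nabla v\|=\|\op Ju\|$, and
$v=v[\varphi]\in C((0,\infty);H^1)\cap C^1((0,\infty);H^{-1})$ solves
\begin{align}
 i\pa_tv+\frac{1}{2t^2}\Delta v=\lambda t^{-\theta}G(v).
\label{eq_v}
\end{align}

\begin{lem}\label{lem_weak}
We have $v[e^{i\xi\cdot x}\varphi](t,y)=v[\varphi](t,y-\xi)$. If
$\varphi_n\to\varphi$ weakly in $H^{0,1}$, then $v[\varphi_n](t)\to v[\varphi](t)$ in
$L^2_{\rm loc}$ for each $t>0$.
\end{lem}

\begin{proof}
The first claim is the Galilean invariance. On compact intervals
$I\subset(0,\infty)$, the sequence $v[\varphi_n]$ is bounded in
$C(I;H^1)\cap C^1(I;H^{-1})$. So a subsequence converges in $C(I;L^2_{\rm loc})$ for
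all $I$, and almost everywhere. The corresponding limit $\tilde u$ of $u[\varphi_n]$
inherits the bounds in $L^\infty L^2\cap L^p_{\rm loc}L^{\alpha+2}$. Moreover
$G(u[\varphi_n])\to G(\tilde u)$ weakly in $L^{p'}(0,t;L^{(\alpha+2)'})$. Hence
$\tilde u$ satisfies Duhamel's formula with data $\varphi$, and $\tilde u=u[\varphi]$
by uniqueness.
\end{proof}

Next we rescale $v$ to its expected size. For $t=e^s\ge1$ put
\[
 w(s,y)=t^\beta v(t,y),\quad h=t^{-1/2},\quad \rho=|w|^2,\quad f=|w|^\alpha,\quad
 j=\im(\overline w\nabla w).
\]
Then
\begin{align}
 \pa_sw=\frac i2h^2\Delta w+\beta w-(b+ia)fw,\qquad
 \pa_s\rho=-h^2\nabla\cdot j-2(bf-\beta)\rho .
\label{eq_w}
\end{align}
Define real vector fields $X,Y$ by $X+iY=\overline w\nabla w/|w|$, with $X=Y=0$ where
$w=0$. Then $|X|^2+|Y|^2=|\nabla w|^2$ almost everywhere. We set
\[
 K(s)=\frac{h^2}{2}\|\nabla w\|^2,\qquad \op D(s)=h^2\int f|\nabla w|^2\,dy.
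\]
For a real function $g\in C^1([0,\infty))$ which vanishes near $0$ and has bounded
derivative, we set
\[
 V_g(s)=\int_{\R^d}\int_0^{\rho(s,y)}g(m^{\alpha/2})\,dm\,dy .
\]
If $g$ is nondecreasing, then $0\le V_g\le\int g(f)\rho$.

\begin{lem}\label{lem_id}
$K$ and $V_g$ are locally absolutely continuous, and
\begin{align}
 K'&=(2\beta-1)K-h^2\int f\bigl\{b(1+\alpha)|X|^2+b|Y|^2+\alpha a\,X\cdot Y\bigr\},
 \label{id_K}\\
 V_g'&=\alpha h^2\int fg'(f)\,X\cdot Y-2\int(bf-\beta)g(f)\rho .
 \label{id_V}
\end{align}
\end{lem}

\begin{proof}
Pair the equation for $w$ with $-h^2\Delta w$ and with $2g(f)w$, take real parts, and
use $|w|\nabla f=\alpha fX$ and $j=|w|Y$. To justify this, mollify the equation in $y$
first. Since $p>\alpha+2$, both $w$ and $\nabla w$ belong to $L^{\alpha+2}_{s,y}$ on
bounded time intervals, and $w$ is continuous with values in
$H^1\subset L^{2+2\alpha}$. H\"older's inequality then allows us to remove the
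mollifier in each term.
\end{proof}

In the time variable $T$, the flow of \eqref{ode} is
\[
 \Phi_\sigma(z)=z\,(1+\sigma|z|^\alpha)^{-\kappa},\qquad \sigma\ge0 .
\]
Note that $|\Phi_\sigma(z)|^{-\alpha}=|z|^{-\alpha}+\sigma$ for $z\ne0$.

\begin{lem}\label{lem_elem}
For $z,\zeta\in\C$ and $\sigma\ge0$,
\begin{gather}
 |\Phi_\sigma(\zeta)-\Phi_\sigma(z)|\le(1+\alpha|\kappa|)|\zeta-z|,
 \label{lip}\\
 \re\bigl[(b+ia)(G(\zeta)-G(z))\overline{(\zeta-z)}\bigr]\ge-C|z|^\alpha|\zeta-z|^2 .
 \label{onesided}
\end{gather}
\end{lem}

\begin{proof}
Differentiating $\Phi_\sigma$ gives \eqref{lip}. The left side of \eqref{onesided}
equals $b$ when $z=0$ and $|\zeta|=1$. By continuity and homogeneity, it is
nonnegative when $|z|\le c|\zeta|$ for some $c>0$. Otherwise we use
$|G(\zeta)-G(z)|\le(1+\alpha)(|\zeta|+|z|)^\alpha|\zeta-z|$.
\end{proof}

\section{A weighted estimate for large data}\label{sec_energy}
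We write $B=\|\varphi\|_{H^{0,1}}$. In estimates that contain $B$, constants may
depend on an upper bound for $B$. By Lemma~\ref{lem_cauchy},
$\|w(0)\|_{H^1}\le CB$.

\begin{prp}\label{prp_energy}
There is $\theta_0(d,\lambda)<1$ such that, under the assumptions of
Theorem~\ref{thm_main}, $K(s)\le CB^2e^{-2\delta_0s}$ for some $\delta_0\in(0,1/2]$
independent of $\varphi$. Equivalently,
\begin{align}
 \|\nabla v(t)\|\le CB\,t^{1/2-\beta-\delta_0},\qquad t\ge1 .
\label{est_grad}
\end{align}
In case {\rm(b)} one can take $\delta_0=1/2-\beta$.
\end{prp}

Case (a) requires two lemmas. In both we assume $\beta\le1$. Let
$\phi_\ell(y)=c_d\,\ell\,(\ell^2+|y|^2)^{-(d+1)/2}$ be the Poisson kernel. It has
integral $1$ and satisfies
\begin{align}
 \phi_\ell*\phi_{\ell'}=\phi_{\ell+\ell'}\le\frac{\ell+\ell'}{\ell}\phi_\ell,\qquad
 \ell|\nabla\phi_\ell|\le d\,\phi_\ell,\qquad
 \ell|\pa_\ell\phi_\ell|\le d\,\phi_\ell .
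\label{poisson}
\end{align}
Let $P_k$ be convolution with $\phi_{\ell_k}$, where $\ell_k=2^{-k}h$. Define $m_0$ by
$m_0^{\alpha/2}=2(d+3)/b$, and put
\[
 \Psi(m)=\frac{(m-m_0)_+^{1+\alpha}}{1+\alpha},\qquad
 \rho_k=P_k\rho,\qquad \mu_k=P_k[\Psi'(\rho_k)] .
\]
For an integer $n\ge1$ we set
\[
 \op S=\sum_{k=1}^n4^{-k}\int\Psi(\rho_k),\qquad
 \mu=\sum_{k=1}^n4^{-k}\mu_k,\qquad \op W=\int\mu f\rho .
\]

\begin{lem}\label{lem_flux}
For every $n$, we have
$\displaystyle\op S'\le-\op S-b\op W+\frac{8d^2}{b}\op D$.
\end{lem}

\begin{proof}
Since $\rho$, $j$ and $f\rho$ are continuous with values in $L^1$, each $\rho_k$ is
$C^1$ with values in $L^1\cap L^\infty$. From \eqref{eq_w}, \eqref{poisson} and
$\pa_s\ell_k=-\ell_k/2$ we get
\[
 \op S'\le\Bigl(\frac d2+2\beta\Bigr)\int\mu\rho-2b\op W+h^2\int\nabla\mu\cdot j .
\]
Jensen's inequality gives $P_k(f\rho)\ge\rho_k^{1+\alpha/2}\ge m_0^{\alpha/2}\rho_k$
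wherever $\Psi'(\rho_k)\ne0$. Hence $\op S\le\int\mu\rho\le m_0^{-\alpha/2}\op W$.
Since $|j|^2\le\rho^{1-\alpha/2}f|\nabla w|^2$, it follows that
\begin{align}
 \op S'+\op S\le-\frac{3b}{2}\op W+(\op DI)^{1/2},\qquad
 I=\int\rho^{1-\alpha/2}h^2|\nabla\mu|^2 .
\label{flux}
\end{align}
By \eqref{poisson}, $h|\nabla\mu|\le d\sum_k2^{-k}\mu_k$, so
\[
 I\le2d^2\sum_{k\le l}2^{-k-l}\int\mu_k\,\rho^{1-\alpha/2}\mu_l .
\]
Put $\gamma=1/\alpha+1/2\ge1$. We distinguish the cases $\mu_l\le\rho^\alpha$ and
$\mu_l>\rho^\alpha$, and then use $\Psi'(m)\le m^\alpha$ and Jensen's inequality
twice. This gives
\[
 \rho^{1-\alpha/2}\mu_l\le f\rho+\mu_l^\gamma
 \le f\rho+P_l\bigl(\rho_l^{1+\alpha/2}\bigr)\le f\rho+P_l^2(f\rho).
\]
For $k\le l$ we have $P_l^2\mu_k\le3\mu_k$ by \eqref{poisson}. As $P_l$ is symmetric,
\[
 I\le8d^2\sum_{k\le l}2^{-k-l}\int\mu_kf\rho\le16d^2\op W .
\]
Thus $(\op DI)^{1/2}\le\frac b2\op W+\frac{8d^2}{b}\op D$, and \eqref{flux} yields the
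claim.
\end{proof}

\begin{lem}\label{lem_gain}
There is $C_*\ge1$, depending only on $d$ and $b$, such that for every $n$
\[
 \int_{\{f\ge1\}}f^2\rho\le\frac{C_*}{\sqrt n}(\op D+\op W)
 +C_*4^n\int_{\{f\ge1\}}f\rho .
\]
\end{lem}

\begin{proof}
Divide $\R^d$ into cubes $Q$ of side $\ell_n$, and let $\rho_Q$ be the mean of $\rho$
over $Q$. Let $y\in Q$, $1\le k\le n$ and $|y'-y|\le\ell_k$. Then
$\rho_k(y')\ge c\,2^{-(n-k)d}\rho_Q$ with $c=c(d)>0$. Since $d\alpha\le2$, we obtain
\[
 4^{-n}\rho_Q^\alpha\le C4^{-k}\rho_k(y')^\alpha
 \le C4^{-k}\bigl(\Psi'(\rho_k(y'))+1\bigr).
\]
Integrate this against $\phi_{\ell_k}(y-y')$ over $|y'-y|\le\ell_k$, and sum over $k$.
The result is
\begin{align}
 n\,4^{-n}\rho_Q^\alpha\le C(\mu(y)+1),\qquad y\in Q .
\label{scales}
\end{align}

We may assume $\op D<\infty$. Then $z=(|w|^{1+\alpha/2}-1)_+$ belongs to $H^1$. Since
$f^d=\rho^\theta$, we have $\|f\|_{L^d(Q)}\le\ell_n\rho_Q^{\alpha/2}$. We apply the
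embedding $W^{1,1}(Q)\subset L^{d/(d-1)}(Q)$ (into $L^\infty$ if $d=1$) to $z^2$, and
find
\[
 \int_Qfz^2\le C\,2^{-n}\rho_Q^{\alpha/2}\|z\|_{L^2(Q)}
 \bigl(h\|\nabla z\|_{L^2(Q)}+2^n\|z\|_{L^2(Q)}\bigr).
\]
Using \eqref{scales} and summing over $Q$, we get
\[
 \int fz^2\le\frac{C}{\sqrt n}\int\bigl(\mu z^2+h^2|\nabla z|^2+4^nz^2\bigr).
\]
It remains to note the pointwise bounds $z^2\le f\rho\,{\bf 1}_{\{f\ge1\}}$,
$|\nabla z|^2\le4f|\nabla w|^2$ and $f^2\rho\le4fz^2+2f\rho$. For the last one, we
have $f\rho\le4z^2$ where $z\ge1$, and $f\le2$ elsewhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp_energy}]
By Lemma~\ref{lem_id}, $E=K+V_g$ satisfies
\begin{align}
 E'={}&(2\beta-1)K-2\int(bf-\beta)g(f)\rho \notag\\
 &-h^2\int f\bigl\{b(1+\alpha)|X|^2+b|Y|^2+\alpha(a-g'(f))X\cdot Y\bigr\}.
\label{id_E}
\end{align}
The least eigenvalue of the quadratic form in braces is
\begin{align}
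 \tfrac12\Bigl((2+\alpha)b-\alpha\sqrt{b^2+(a-g'(f))^2}\Bigr).
\label{eigen}
\end{align}

{\em Case} (b). Take $g=0$. Then \eqref{eigen} is nonnegative by \eqref{sd}, so
$K'\le(2\beta-1)K$.

{\em Case} (c). Let $\beta/b<f_0<f_1$. Choose $g$ with $0\le g'\le a$, $g=0$ on
$[0,f_0]$ and $g'=a$ on $[f_1,\infty)$. Then
\[
 E'\le\bigl\{2\beta-1+f_1(\alpha|\lambda|-(2+\alpha)b)_+\bigr\}K-2(bf_0-\beta)V_g .
\]
As $f_1\to\beta/b$, the coefficient of $K$ tends to
$\max\{2\beta,(1-\theta)(|\lambda|/b-1)\}-1$, which is negative. So
$E'\le-2\delta_0E$ for suitable $f_0$, $f_1$ and $\delta_0$. Since $K\le E$ and
$E(0)\le CB^2$, the claim follows.

{\em Case} (a). We fix, in this order, constants that depend only on $d$ and
$\lambda$. Put $\eta=b^2/(16d^2)$ and $f_1=1/(1+8|a|)$. Take $n$ with
$2|a|C_*n^{-1/2}\le\min\{1/4,\eta\}$, and put $\Lambda=1+4^{n+1}|a|C_*$. Finally let
$g=g_0+g_1$, where
\begin{itemize}
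\item $g_0=0$ on $[0,f_1/2]$, $g_0'=a$ on $[f_1,\infty)$, and $g_0'$ lies between $0$
and $a$;
\item $g_1=0$ on $[0,f_0]$, $g_1=\Lambda$ on $[f_1/2,\infty)$, and
$0\le fg_1'(f)\le1/8$.
\end{itemize}
Such a $g_1$ exists if $f_0\in(0,f_1/2)$ is small enough, because $1/f$ is not
integrable at $0$. Set $\op N=\int fg_1(f)\rho$, so that
$\Lambda\int_{\{f\ge f_1/2\}}f\rho\le\op N$.

Suppose that $\beta\le\min\{1/8,\,bf_0/2\}$. We have $\alpha f|a-g'(f)|\le1/2$
everywhere, and $bf/2\le bf-\beta\le bf$ for $f\ge f_0$. Therefore \eqref{id_E} gives
\[
 E'\le-\frac14K-b\op D-b\op N+2|a|b\int_{\{f\ge f_1/2\}}f^2\rho .
\]
By Lemma~\ref{lem_gain} and the choice of $n$ and $\Lambda$, the last term is at most
$\frac b4\op D+\eta b\op W+\frac b2\op N$. Combining this with Lemma~\ref{lem_flux},
we see that $H=E+\eta\op S$ satisfies
\begin{align}
 H'\le-\op P,\qquad \op P=\frac14K+\frac b4\op D+\frac b2\op N+\eta\op S .
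\label{lyap}
\end{align}
Moreover $|V_g|\le(1+1/f_0)\op N$. Hence $4\delta_0|H|\le\op P$ for some
$\delta_0=\delta_0(d,\lambda)\in(0,1/2]$. We now choose $\theta_0<1$ so that
$\theta_0\le\theta\le1$ implies $\beta\le\min\{1/8,\,bf_0/2,\,2\delta_0\}$.

We claim that $H\ge0$. If $H$ were negative at some time, \eqref{lyap} would give
$-H(s)\ge ce^{4\delta_0s}$ from then on, with $c>0$. But $-H\le|a|\int f\rho$, and
\eqref{mass} gives
\[
 \int_0^\infty e^{-2\beta s}\int f\rho\,dy\,ds\le\frac{\|\varphi\|^2}{2b}.
\]
This is a contradiction, since $2\beta\le4\delta_0$.

By \eqref{lyap}, $(e^{2\delta_0s}H)'\le-\frac12e^{2\delta_0s}\op P$. Also
$H(0)\le CB^2$, because $\op S\le\|w\|_{L^{2+2\alpha}}^{2+2\alpha}$. Consequently
\[
 \int_0^\infty e^{2\delta_0s}(K+\op D)\,ds\le CB^2 .
\]
Finally, \eqref{id_K} implies $(e^{2\delta_0s}K)'\le Ce^{2\delta_0s}(K+\op D)$.
Integrating this inequality completes the proof.
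\end{proof}

\section{An ODE lemma}\label{sec_ode}
The lemma below plays the role of Lemma 4.1 in \cite{SSY}. There the perturbed
solution is compared with the exact one issued from the unperturbed initial value.
Here the exact solution has to be found, as in the shadowing of pseudo-orbits.

Put $q=1/\alpha$, $T_k=4^k$ and
\[
 \eps_k=T_k^{-q-\nu}e^{-cT_k},
\]
where either (I) $0<\nu<1$ and $c=0$, or (II) $\nu=2$ and $c>0$.

\begin{lem}\label{lem_ode}
Let $r>0$, and let $(z_k)_{k\ge0}$ be complex numbers with
\[
 |z_k-\Phi_{T_k-T_{k-1}}(z_{k-1})|\le r\eps_k,\qquad k\ge1 .
\]
Then there are $\Theta$ and $\psi$, which are Borel functions of $r$ and $(z_k)$, such
that $Z(T)=Z(T;\Theta,\psi)$ satisfies
\begin{align}
 |\Phi_{T-T_k}(z_k)-Z(T)|\le Cr\eps_k,\qquad k\ge1,\ T\ge T_k .
\label{shadow}
\end{align}
The constant $C$ depends only on $\alpha$, $\kappa$ and $\nu$.
\end{lem}

\begin{proof}
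Every $z\ne0$ can be written uniquely as $z=\Theta D^{-\kappa}$ with $|\Theta|=1$ and
$D=|z|^{-\alpha}$. In these coordinates $\Phi_\sigma$ is the map
$(\Theta,D)\mapsto(\Theta,D+\sigma)$. We also have
\begin{align}
 |z'-z|/|z|\asymp|\Theta'-\Theta|+|\log(D'/D)|
\label{coord}
\end{align}
whenever one of the two sides is small enough.

Let $M$ be a large constant. If $|z_k|\le Mr\eps_k$ for all $k\ge1$, we take
$\Theta=1$ and $\psi=\infty$. Otherwise let $m\ge1$ be the first index with
$|z_m|>Mr\eps_m$, and put $D=|z_m|^{-\alpha}$. Since
$|\Phi_\sigma|\le\sigma^{-q}$, we have $(1-1/M)|z_m|\le(3T_m/4)^{-q}$. Hence
$D\ge2T_m/3$ if $M$ is large.

We first consider $k\ge m$. In this part, constants do not depend on $M$. Put
\[
 \overline D_k=D+T_k-T_m\asymp D+T_k,\qquad \sigma_k=r\eps_k(D+T_k)^q .
\]
Then $\sigma_m\le C/M$ and $\sigma_{k+1}\le4^{-\nu}\sigma_k$, so
$\sum_{l\ge k}\sigma_l\le C\sigma_k\le C/M$. We show by induction that
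$z_k=\Theta_kD_k^{-\kappa}\ne0$ and
\begin{align}
 |\log(D_k/\overline D_k)|\le C_1\sum_{m<l\le k}\sigma_l\le1 .
\label{induct}
\end{align}
This is clear for $k=m$. Assume it for $k-1$, and put $D_k'=D_{k-1}+T_k-T_{k-1}$. Then
$|\log(D_k'/\overline D_k)|\le|\log(D_{k-1}/\overline D_{k-1})|\le1$, so
$r\eps_k\le C\sigma_k(D_k')^{-q}$. By \eqref{coord},
\begin{align}
 |\Theta_k-\Theta_{k-1}|+|\log(D_k/D_k')|\le C_1\sigma_k
\label{step}
\end{align}
with a fixed constant $C_1$. This proves \eqref{induct} if $M$ is large.

By \eqref{step}, $\Theta_k$ has a limit $\Theta$, and
$|\Theta_k-\Theta|\le C\sigma_k$. The numbers $\psi_k=D_k-T_k$ satisfy
$|\psi_k-\psi_{k-1}|\le Cp_k$ for $k>m$, where $p_k=\sigma_k(D+T_k)$. We choose $\psi$
as follows.
\begin{itemize}
\item In case (II), $p_{k+1}\le p_k/4$. We take $\psi=\lim\psi_k$.
\item In case (I), let $m'\ge m$ be the first index with $T_{m'}\ge D$. Then
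$p_k\asymp rD^{q+1}T_k^{-q-\nu}$ for $m\le k\le m'$, and $p_k\asymp rT_k^{1-\nu}$ for
$k\ge m'$. We take $\psi=\psi_{m'}$.
\end{itemize}
In both cases, summing geometric series gives $|\psi_k-\psi|\le Cp_k$ for all
$k\ge m$. That is,
\[
 |(T_k+\psi)/D_k-1|\le C\sigma_k\le C/M .
\]
For $k=m$ and $M$ large this yields $T_m+\psi\ge3D/4\ge T_m/2$. We now fix $M$. Then
$Z(T)=\Theta(T+\psi)^{-\kappa}$ for $T\ge T_m$, and \eqref{coord} gives
$|z_k-Z(T_k)|\le C\sigma_kD_k^{-q}\le Cr\eps_k$. Since $Z(T)=\Phi_{T-T_k}(Z(T_k))$,
\eqref{shadow} follows from \eqref{lip} for $k\ge m$.

It remains to treat $1\le k<m$. The definition of $Z$ implies
\begin{align}
 |Z(T')|\le|Z(T)|\le(2T'/T)^q|Z(T')|,\qquad T\le T' .
\label{doubling}
\end{align}
By the minimality of $m$, we have $|z_k|\le Mr\eps_k$ and
$|Z(T_m)|\le C|z_m|\le C(M+1)r\eps_{m-1}$. As $T_l^q\eps_l$ is decreasing in $l$,
\eqref{doubling} gives $|Z(T_k)|\le Cr\eps_k$. So each of the two terms on the left of
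\eqref{shadow} is $O(r\eps_k)$.
\end{proof}

\section{Reduction to the ODE in the large time}\label{sec_proof}
In this section the assumptions of Theorem~\ref{thm_main} are in force. The next lemma
shows that $v$ follows \eqref{ode} up to a small remainder.

\begin{lem}\label{lem_reduce}
Let $0<\delta_1<\delta_0$. If $1\le t_*\le t$ and $T(t)\le4T(t_*)$, then
\begin{align}
 \bigl\|v(t)-\Phi_{T(t)-T(t_*)}(v(t_*))\bigr\|\le CB\,t_*^{-\beta-\delta_1}.
\label{defect}
\end{align}
\end{lem}

\begin{proof}
We first show that $w$ has little mass at large amplitudes. Let $F=(1+\beta)/b$, and
take a nondecreasing $g$ with $g=0$ on $[0,F]$ and $g=1$ on $[2F,\infty)$. Then
\eqref{id_V} gives $V_g'\le CK-2V_g$. So $V_g\le CB^2e^{-2\delta_0s}$ by
Proposition~\ref{prp_energy}. With $L=(2F)^{1/\alpha}$ we have
$V_g\ge\|(|w|-L)_+\|^2$. Hence the truncation
$z_*=v(t_*)\min\{1,Lt_*^{-\beta}/|v(t_*)|\}$ satisfies
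\begin{align}
 \|v(t_*)-z_*\|\le CBt_*^{-\beta-\delta_0},\quad
 \|\nabla z_*\|\le\|\nabla v(t_*)\|,\quad |z_*|\le Lt_*^{-\beta}.
\label{trunc}
\end{align}

Let $z(t)=\Phi_{T(t)-T(t_*)}(z_*)$. It solves \eqref{ode}, and
$\|\nabla z(t)\|\le C\|\nabla v(t_*)\|$ by \eqref{lip}. From \eqref{eq_v} and
\eqref{onesided} we obtain
\[
 \frac{d}{dt}\|v-z\|^2\le t^{-2}\|\nabla v\|\,\|\nabla z\|
 +Ct^{-\theta}\|z\|_{L^\infty}^\alpha\|v-z\|^2 .
\]
By \eqref{est_grad}, the integral of the first term over $[t_*,\infty)$ is at most
$CB^2t_*^{-2\beta-2\delta_0}$. For the second term we use
$\|z(t)\|_{L^\infty}^{\alpha}\le(L^{-\alpha}t_*^{1-\theta}+T(t)-T(t_*))^{-1}$, which
gives
\[
 \alpha b\int_{t_*}^t\tau^{-\theta}\|z(\tau)\|_{L^\infty}^\alpha\,d\tau
 \le\log\bigl(1+3L^\alpha T(t_*)t_*^{\theta-1}\bigr)\le C+\log(1+\log t_*).
\]
By Gronwall's inequality,
$\|v(t)-z(t)\|\le CB(1+\log t_*)^Ct_*^{-\beta-\delta_0}$. Together with \eqref{lip}
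and \eqref{trunc}, this proves \eqref{defect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We may assume $\varphi\ne0$. Fix $\delta_1\in(0,\delta_0)$, and define $t_k$ by
$T(t_k)=T_k=4^k$. If $\theta<1$, then $T(t)\asymp t^{1-\theta}$, and we use case (I)
of Section~\ref{sec_ode} with $\nu$ small. If $\theta=1$, then
$T(t)=1+\alpha b\log t$, and we use case (II) with $c$ small. In both cases we have,
for some $\delta\in(0,\delta_0)$ and all $k\ge1$,
\begin{align}
 t_{k-1}^{-\beta-\delta_1}\le CT_k^{-\nu}\eps_k,\qquad
 \eps_k\le Ct_{k+1}^{-\beta-\delta}.
\label{weights}
\end{align}
Put $e_k=v(t_k)-\Phi_{T_k-T_{k-1}}(v(t_{k-1}))$ and
\[
 r(y)=Be^{-|y|^2}+\sum_{k\ge1}\frac{|e_k(y)|}{\eps_k}.
\]
By \eqref{defect} and \eqref{weights}, $\|r\|\le CB$. In particular $0<r(y)<\infty$
for almost every $y$. For such $y$ we apply Lemma~\ref{lem_ode} to $z_k=v(t_k,y)$.
This defines measurable functions $\Theta(y)$ and $\psi(y)$. For $k\ge1$ and
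$t_k\le t\le t_{k+1}$ we get
\[
 \|v(t)-Z(T(t))\|\le\|v(t)-\Phi_{T(t)-T_k}(v(t_k))\|+C\eps_k\|r\|
 \le CB\,t^{-\beta-\delta}.
\]
In particular $\|Z(T_1)\|\le CB$. By \eqref{doubling} and \eqref{mass}, the estimate
extends to $1\le t\le t_1$. This proves \eqref{goal}.

The claim about $A$ follows from \eqref{est_grad} and
\[
 \|A(t)-v(t)\|=\|(\op M(t)-1)\op U(t)^{-1}u(t)\|\le t^{-1/2}\|\nabla v(t)\| .
\]

Finally, let $d=1$, $\alpha>4/3$, and assume \eqref{sd}. Then $\beta<1/4$ and
$\delta_0=1/2-\beta$. The function inside the norm in \eqref{defect} has $L^2$ norm
$O(Bt_*^{-\sigma})$ for every $\sigma<1/2$. Its derivative has $L^2$ norm $O(B)$, by
\eqref{est_grad} and \eqref{lip}. By the Gagliardo--Nirenberg inequality,
\eqref{defect} holds in $L^2\cap L^\infty$ for $0<\delta_1<1/4-\beta$. With such a
$\delta_1$, the argument above applies unchanged in the norm of $L^2\cap L^\infty$.
\end{proof}

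\begin{proof}[Proof of Corollary~\ref{cor_main}]
We have $T^{1/\alpha}|Z|\le2^{1/\alpha}{\bf 1}_\Omega$, and
$T^{1/\alpha}|Z|\to{\bf 1}_\Omega$ pointwise as $T\to\infty$. Also
$T(t)^{1/\alpha}t^{-\beta-\delta}\to0$. So the two limits follow from \eqref{goal} by
dominated convergence, or by Fatou's lemma for the second one when $|\Omega|=\infty$.
The bound for $|\Omega|=0$ is \eqref{goal} itself.

Let $C_R$ be the constant in \eqref{goal} for $\|\varphi\|_{H^{0,1}}<R$. By what we
have just shown, for such data $|\Omega|>0$ if and only if
\begin{align}
 \|u[\varphi](t)\|>C_R\|\varphi\|_{H^{0,1}}t^{-\beta-\delta}
 \quad\mbox{for some }t\ge1 .
\label{criterion}
\end{align}
This is an open condition. If $\varphi\ne0$, fix $t$ with
$C_1\|\varphi\|_{H^{0,1}}t^{-\beta-\delta}<\|\varphi\|$. Since
$\eps^{-1}\|u[\eps\varphi](t)\|\to\|\varphi\|$, the data $\eps\varphi$ satisfy
\eqref{criterion} for small $\eps$.

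To prove density, let $\varphi$ be given, and take an arbitrarily small
$\chi\in H^{0,1}$ for which $|\Omega|>0$. Put $\varphi_N=\varphi+e^{iNx_1}\chi$, and
let $R>\|\varphi\|_{H^{0,1}}+\|\chi\|_{H^{0,1}}$. Fix $t$ so large that
$\|u[\chi](t)\|>C_RRt^{-\beta-\delta}$. As $N\to\infty$,
$e^{-iNx_1}\varphi_N\to\chi$ weakly in $H^{0,1}$. Lemma~\ref{lem_weak} then gives
$\liminf_N\|u[\varphi_N](t)\|\ge\|u[\chi](t)\|$. So $\varphi_N$ satisfies
\eqref{criterion} for large $N$.
\end{proof}

\section{The other powers}\label{sec_other}
We first show that the lower end of the range in Theorem~\ref{thm_main} is optimal.

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
Put $\Gamma_t(\varphi)=\|(|v[\varphi](2t)|-|v[\varphi](t)|)_+\|$, and let
$\Gamma_t^0(\varphi)$ be the same quantity for the free equation. If a function $Z$ as
in the statement exists, then $\varphi$ belongs to one of the closed sets
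\[
 F_n=\bigl\{\varphi\in H^{0,1}\,\bigm|\,
 \Gamma_t(\varphi)\le nt^{-1/2-1/n}\mbox{ for all }t\ge1\bigr\}.
\]
By Baire's theorem it suffices to show that no $F_n$ contains a ball.

Suppose that $F_n$ contains the ball with center $\varphi$ and radius $\eta$. For
$\|\chi\|_{H^{0,1}}<\eta$ and an integer $m\ge1$, put
\[
 \varphi_N=\varphi+m^{-1/2}\sum_{l=1}^me^{ilNx_1}\chi .
\]
By the Riemann--Lebesgue lemma,
$\|\varphi_N-\varphi\|_{H^{0,1}}\to\|\chi\|_{H^{0,1}}$ as $N\to\infty$, so
$\varphi_N\in F_n$ for large $N$. Likewise $e^{-ilNx_1}\varphi_N\to m^{-1/2}\chi$
weakly for each $l$. We apply Lemma~\ref{lem_weak} on the $m$ balls of a fixed radius
centered at $(lN,0,\dots,0)$, which are disjoint for large $N$. Letting the radius
tend to infinity afterwards, we find
\[
 m^{1/2}\Gamma_t(m^{-1/2}\chi)\le\liminf_{N\to\infty}\Gamma_t(\varphi_N)
 \le nt^{-1/2-1/n}.
\]
As $m\to\infty$, Lemma~\ref{lem_cauchy} gives $\Gamma_t^0(\chi)\le nt^{-1/2-1/n}$.

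Now take $\chi=c\,t^{-1/2-d/4}e^{-|x|^2/2t}$. This is admissible for all $t\ge1$ if
$c>0$ is small. By scaling,
$\Gamma_t^0(\chi)=c\,t^{-1/2}\Gamma_1^0(e^{-|x|^2/2})$. The last factor is positive,
because the free solution with data $e^{-|x|^2/2}$ has
$|v(t,0)|=(1+t^{-2})^{-d/4}$, which is strictly increasing. For large $t$ this is a
contradiction.
\end{proof}

For the remaining powers, and for data without any weight, a qualitative description
is still available.

\begin{thm}\label{thm_L2}
Let $d\ge1$, $\im\lambda<0$, $0<\theta<2$ and $\varphi\in L^2$. If $\theta\le1$, then
$\|u(t)\|_{L^2}\to0$ as $t\to\infty$. If $\theta>1$, then $\op U(t)^{-1}u(t)$
converges in $L^2$.
\end{thm}

\begin{proof}
Put $\tilde u(t)=\op U(t)^{-1}u(t)$. Let $\chi\in C_0^\infty$ be radial, with
$0\le\chi\le1$ and $\chi=1$ near $0$. Let $\Pi$ be either $1-\chi(x/R)$ or
$1-\chi(i\nabla/R)$. Since
\[
 \op U(t)\chi(x/R)\op U(t)^{-1}=\op M(t)\chi(it\nabla/R)\op M(t)^{-1},
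\]
the operator $\op U(t)\Pi\,\op U(t)^{-1}$ is bounded on $L^{\alpha+2}$ uniformly in
$t$ and $R$. The computation that gives \eqref{mass} therefore yields
\[
 (\Pi\tilde u(t),\tilde u(t))\le(\Pi\tilde u(t_*),\tilde u(t_*))
 +C\int_{t_*}^\infty\|u(\tau)\|_{L^{\alpha+2}}^{\alpha+2}\,d\tau,\qquad t\ge t_* .
\]
By \eqref{mass}, the right side becomes small if we take first $t_*$ and then $R$
large. By the Riesz compactness criterion, $\{\tilde u(t)\}_{t\ge0}$ is relatively
compact in $L^2$. The same is true of $v(t)=\op F\op M(t)\tilde u(t)$, $t\ge1$.

Let $\theta\le1$. By \eqref{mass},
$\int_1^\infty t^{-\theta}\|v(t)\|_{L^{\alpha+2}}^{\alpha+2}\,dt<\infty$. So
$v(t_n)\to0$ in $L^{\alpha+2}$ for some $t_n\to\infty$. By compactness the convergence
holds in $L^2$, and the claim follows because $\|v(t)\|=\|u(t)\|$ is nonincreasing.

Let $\theta>1$. For a Schwartz function $\phi$ we have
$\|\op U(t)\phi\|_{L^{\alpha+2}}^{\alpha+2}\le C(1+t)^{-\theta}$. By H\"older's
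inequality and \eqref{mass},
$\pa_t(\tilde u(t),\phi)=-i\lambda(G(u),\op U(t)\phi)$ is integrable on $(0,\infty)$.
Hence $\tilde u(t)$ converges weakly, and by compactness it converges strongly.
\end{proof}

\end{document}
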